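\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\GG{{\mathbb G}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\cY{{\mathcal Y}}
\def\fg{{\mathfrak g}}
\def\tC{\widetilde{C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[$k$-gonal loci via two quadrics]{A short proof of the Ciliberto--Knutsen theorem on $k$-gonal nodal curves on general $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

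\begin{abstract}
Ciliberto and Knutsen determined when the primitive linear system of a general $K3$ surface contains $\delta$-nodal curves with a $g^1_k$ on the normalization, and described a component of the locus of such curves. We give a short proof of their theorem. We write down a curve with a pencil on the union of two quadrics in $\PP^3$ meeting along two conics. One count of parameters in a Hilbert scheme then smooths the surface, the curve and the pencil together.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Consider a complex $K3$ surface $S$ with a primitive polarization $H$ of genus $p$, so that $H^2=2p-2$. The irreducible curves in $|H|$ whose singularities are exactly $\delta$ nodes form the \emph{Severi variety} $V_{|H|,\delta}(S)$. The normalization $\tC$ of such a curve $C$ has genus $g=p-\delta$, and the curves for which $\tC$ has a $g^1_k$ form the \emph{$k$-gonal locus} $V^k_{|H|,\delta}(S)$.

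For $\delta=0$ and $(S,H)$ general, Lazarsfeld \cite{La} showed that this locus is empty as soon as the Brill--Noether number $\rho=2(k-1)-g$ is negative. Nodal curves behave differently, and the complete answer is the following result of Ciliberto and Knutsen \cite[Thm.~0.1]{CK}. The purpose of this paper is to give a simpler proof of it.

\begin{thm}\label{thm:main}
Fix integers $p\ge 3$, $k\ge 2$ and $0\le\delta\le p$, and put $g=p-\delta$. For a general primitively polarized $K3$ surface $(S,H)$ of genus $p$ the following hold.
\begin{itemize}
\item[(i)] The locus $V^k_{|H|,\delta}(S)$ is nonempty exactly when
\begin{equation}\label{eq:bound}
\delta\ge\alpha\big(g-(k-1)(\alpha+1)\big),\qquad \alpha:=\Big\lfloor\frac{g}{2(k-1)}\Big\rfloor .
\end{equation}
\item[(ii)] In that case it has an irreducible component of dimension $\min\{2(k-1),g\}$ whose general member $C$ satisfies $\dim G^1_k(\tC)=\max\{0,\rho\}$. If $k\le g+1$, then $W^1_k(\tC)$ has this dimension too.
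\item[(iii)] If $g\ge 2(k-1)$, every $g^1_k$ on $\tC$ is base point free and simply ramified, and no node of $C$ is neutral for it. If $g<2(k-1)$, this is true of the general member of each component of $G^1_k(\tC)$.
\end{itemize}
\end{thm}

Here a node is \emph{neutral} if its two preimages lie in one member of the $g^1_k$. We take \emph{simply ramified} in the strong sense that each member has at least $k-1$ distinct points. In \cite{CK} part (ii) is written with $W^1_k$ for all $k$. For $k>g+1$, however, $W^1_k=\Pic^k$ has dimension $g<\rho$, so that the formula must be read for $G^1_k$, as it is in \cite[\S 2.2]{KT}.

The existence proof in \cite{CK} specializes $S$ to a surface containing a rational curve of degree $p$, re-embeds it in $\PP^{2p-1}$, and degenerates it to two scrolls meeting along an elliptic curve. This rests on the results of \cite{CLM} on the Hilbert scheme of $K3$ surfaces. The $k$-gonal locus is then followed to the limit by means of Severi varieties of the reducible surface, the moduli map to $\overline{\cM}_g$ and admissible covers, and a combinatorial argument covers the range \eqref{eq:bound}. The method has been adapted to abelian surfaces in \cite{KLM} and to prescribed ramification in \cite{KT}.

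We keep the basic configuration of \cite{CK}: a rational curve $\Gamma$ with $g$ chains of lines attached, the two ends of each chain lying in one member of a pencil on $\Gamma$. Two changes make the tools just listed unnecessary.

First, for every $p$ we work on two quadrics in $\PP^3$ meeting along \emph{two conics}. They are smoothed by perturbing a quartic equation, and $\Gamma$ is given by a formula. A chain of $2j-1$ lines joins the points $x$ and $q^jx$ of $\Gamma\simeq\PP^1$, for a constant $q$. For a general rational function $\varphi$ of degree $k$, the equation $\varphi(x)=\varphi(q^jx)$ has $2(k-1)$ solutions in $\CC^*$. So there is room for $2(k-1)$ chains of each length, and this is the meaning of \eqref{eq:bound}.

Second, we deform the \emph{graph} of $\varphi$, which is a curve in the product of the surface with $\PP^1$. Over a two-parameter family of quartics it moves with at least $2k+2$ parameters, while at most $2k+1$ are available on the reducible quartics. Hence it deforms to a smooth quartic. On the graph the $\delta$ nodes are already separated, so they need not be imposed.

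In \S\ref{sec:pencils} we reduce the existence statements to finding one suitable curve on one $K3$ surface. In \S\ref{sec:nec} we prove that \eqref{eq:bound} is necessary. The argument there is that of \cite[Thm.~3.1]{CK}, after \cite{La,Go}, and we claim no novelty for it. The graph is constructed in \S\S\ref{sec:line}--\ref{sec:chains} and smoothed in \S\ref{sec:smooth}. In \S\ref{sec:limits} we control all pencils on the smoothed curve, and \S\ref{sec:end} concludes. We quote no result of \cite{CK}. The case $g=0$ amounts to the existence of nodal rational curves in $|H|$, which we take from the literature \cite{MM,Ch}, as \cite{CK} does.

Some further debts should be recorded. Reducible curves on unions of scrolls were used to produce nodal curves by Chen \cite{Ch}. Chains whose ends differ by a power of an automorphism occur in \cite{KLM}, for a translation of an elliptic curve. Spreading out a curve found on a special $K3$ surface is the method of \cite[Appendix]{MM}, and studying pencils through Schubert conditions on a rational curve goes back to Castelnuovo.

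The ground field is $\CC$. We keep the notation $p,k,\delta,g,\rho$ throughout, and set
\[ n:=2(k-1),\qquad r:=\max\{0,\rho\}=\max\{0,n-g\}. \]

\section{Severi varieties and pencils on normalizations}\label{sec:pencils}

\subsection{Pencils and neutral divisors}
By a \emph{pencil} we mean a $g^1_k$, possibly with base points. For a smooth curve $X$ of genus $g$, the variety $G^1_k(X)$ of pencils is projective and all its components have dimension at least $r$ \cite[IV, \S3]{ACGH}. For a family of such curves with a section, the relative $G^1_k$ is proper over the base. If all components of the base have dimension at least $m$, then all its components have dimension at least $m+\rho$ \cite[XXI, \S3]{ACG}.

An effective divisor of degree two is \emph{neutral} for a pencil if some member contains it.

\begin{lemma}\label{lem:cut}
Let $P\ne P'$ be points of $X$, and let $Z\subseteq G^1_k(X)$ be closed and irreducible of dimension $d>0$. The pencils in $Z$ for which $P+P'$ is neutral form a nonempty closed subset of dimension at least $d-1$.
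\end{lemma}

\begin{proof}
Locally the subset is defined by a $2\times2$ determinant. Suppose it is empty. Then each pencil in $Z$ has a unique member through $P$, and this member misses $P'$. We get a morphism from $Z$ to the affine variety $\Sym^k(X\setminus\{P'\})$, which must be constant. The member through $P'$ is constant for the same reason. These two members span the pencil, so $Z$ is a point, a contradiction.
\end{proof}

\subsection{Reduction to a single curve}
Let $\cG(S)$ be the space of pairs $(C,\fg)$ with $C\in V_{|H|,\delta}(S)$ and $\fg\in G^1_k(\tC)$.

\begin{definition}\label{def:good}
Let $C\in V_{|H|,\delta}(S)$. A pencil $\fg$ on $\tC$ is \emph{good} if it is base point free and simply ramified, no node of $C$ is neutral for it, and $\cG(S)$ has dimension at most $n$ at $(C,\fg)$. The curve $C$ is \emph{good} if $G^1_k(\tC)$ is nonempty of dimension $r$ and each of its components contains a good pencil.
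\end{definition}

For a pencil, being good is an open condition in families. We use the standard facts (see \cite{Hu}) that the moduli space $\cK_p$ of primitively polarized $K3$ surfaces of genus $p$ is irreducible of dimension $19$, and that $\Pic(S)=\ZZ[H]$ at its very general point.

\begin{prop}\label{prop:spread}
Suppose that some $K3$ surface $S_0$ contains a good $\delta$-nodal curve $C_0$ of arithmetic genus $p$ whose class $H_0$ is primitive. Then, for general $(S,H)\in\cK_p$, the locus $V^k_{|H|,\delta}(S)$ has a component of dimension $\min\{n,g\}$ whose general member is good.
\end{prop}

\begin{proof}
Let $\cB$ be the local deformation space of $(S_0,H_0)$, which is smooth of dimension $19$. As $H_0$ is nef and big, the linear systems $|H|$ form a $\PP^p$-bundle over $\cB$. Near $C_0$, the locus $\cV$ of $\delta$-nodal curves in this bundle is defined by one equation for each node, so its components have dimension at least $19+g$. Let $\cG\to\cV$ be the relative $G^1_k$ of the normalizations. Its components have dimension at least $19+g+\rho=19+n$.

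The pencils that are not good form a closed subset of $\cG$, whose fibre over $C_0$ has dimension less than $r$ (it is empty if $r=0$). Since $\cG\to\cV$ is proper, semicontinuity allows us to shrink $\cV$ so that every curve in the image of $\cG$ is good.

At a good pencil the fibre of $\cG\to\cB$ has dimension at most $n$, so the image of $\cG$ contains a neighbourhood of the origin of $\cB$. Over a point $(S,H)$ of this neighbourhood, good pencils are dense in the fibre of $\cG$, which therefore has pure dimension $n$. This fibre maps onto an open subset of $V^k_{|H|,\delta}(S)$ with fibres of pure dimension $r$. That subset consists of good curves and has pure dimension $n-r=\min\{n,g\}$.

Thus the conclusion holds on a nonempty classical open subset of $\cK_p$. It is a constructible condition, so it holds on a dense Zariski open subset.
\end{proof}

\section{Necessity of the numerical condition}\label{sec:nec}

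\begin{prop}\label{prop:nec}
If $\Pic(S)=\ZZ[H]$ and $V^k_{|H|,\delta}(S)\neq\emptyset$, then \eqref{eq:bound} holds.
\end{prop}

\begin{proof}
Let $\nu:\tC\to C$ be the normalization of a curve in this locus, and let $\cA$ be a line bundle of degree $k$ on $\tC$ with $h^0(\cA)\ge2$. Let $\cM\subseteq\nu_*\cA^{\otimes\alpha}$ be the subsheaf generated by global sections. The quotient has finite support, so Riemann--Roch on $\tC$ gives
\[ m:=h^0(\cM)=h^0(\cA^{\otimes\alpha})\ge\alpha+1,\qquad
h^1(\cM)\ge h^1(\cA^{\otimes\alpha})\ge g-\alpha(k-1)\geq 0. \]
The kernel $\cF$ of $H^0(\cM)\otimes\cO_S\to\cM$ is a vector bundle of rank $m$, with $c_1(\cF)=-H$, $h^0(\cF)=0$ and $\chi(\cF)=m+h^1(\cM)$.

The bundle $\cF$ is slope stable. Otherwise it has a locally free subsheaf $\cF'$ of rank $0<s<m$ with $c_1(\cF')=eH$ and $e\ge0$. Some projection $\cO_S^m\to\cO_S^s$ is injective on $\cF'$, and the determinant of $\cF'\to\cO_S^s$ is a nonzero section of $-eH$. Hence $e=0$ and $\cF'\simeq\cO_S^s$, contradicting $h^0(\cF)=0$.

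So $\cF$ is simple. By Serre duality and Riemann--Roch on $S$,
\[ 2\ge\chi(\cF\otimes\cF^*)=2m\,h^1(\cM)-(2p-2). \]
Therefore $p\ge(\alpha+1)\big(g-\alpha(k-1)\big)$, which is \eqref{eq:bound}.
\end{proof}

\section{Pencils on the projective line}\label{sec:line}

From here to the end of \S\ref{sec:limits} we assume that $g\ge1$ and that \eqref{eq:bound} holds.

The pencils on $\PP^1$ form a Grassmannian $\GG$ of dimension $n$. For the pencil spanned by polynomials $f,h$ of degree at most $k$, the divisor $x+x'$ is neutral if and only if the polynomial
\[ \beta(x,x')=\frac{f(x)h(x')-f(x')h(x)}{x'-x} \]
vanishes. For fixed $x+x'$ this condition defines a Schubert divisor. It is an irreducible hyperplane section of $\GG$ in the Pl\"ucker embedding, and it determines $x+x'$. Given $q\in\CC^*$, put
\[ W_j(x):=\beta(x,q^jx),\qquad 0\le j\le p. \]
These polynomials have degree at most $n$, and $W_0$ is the Wronskian.

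\begin{definition}\label{def:generic}
A pencil in $\GG$ is \emph{$q$-generic} if:
\begin{itemize}
\item[(G1)] each of $W_0,\dots,W_p$ has $n$ distinct roots in $\CC^*$;
\item[(G2)] as $(j,x)$ runs through the pairs with $W_j(x)=0$, the \emph{strings} $\{x,qx,\dots,q^jx\}$ are pairwise disjoint, and no member of the pencil contains two of the divisors $x+q^jx$.
\end{itemize}
\end{definition}

Taking $j=0$, we see that a $q$-generic pencil is base point free and simply ramified.

\begin{lemma}\label{lem:generic}
There is a $q\in\CC^*$, not a root of unity, for which the general pencil in $\GG$ is $q$-generic.
\end{lemma}

\begin{proof}
Take a pencil with $n$ distinct ramification points, all in $\CC^*$. It satisfies (G1) for $q=1$, hence for some nearby $q$ that is not a root of unity. For this $q$, condition (G1) holds on a dense open subset of $\GG$.

If two strings meet, then two distinct neutral divisors are supported on one set $\{x,qx,\dots,q^{2p}x\}$. For fixed $x$ this happens in codimension two in $\GG$, and $x$ is one parameter. Next, that a member contain two given disjoint divisors of degree two is a condition of codimension three (impossible if $k<4$), and the divisors $x+q^jx$ and $x'+q^{j'}x'$ depend on two parameters. So the general pencil satisfies (G2).
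\end{proof}

We fix such a $q$. The next proposition is the only step of the construction that uses \eqref{eq:bound}. Note that $g+r=\max\{g,n\}$.

\begin{prop}\label{prop:data}
There are integers $j_i\in\{1,\dots,p\}$ and points $x_i\in\CC^*$, for $1\le i\le g+r$, with the following properties, where $x_i':=q^{j_i}x_i$:
\begin{itemize}
\item[(i)] $j_1+\dots+j_g=p$;
\item[(ii)] the strings $\{x_i,qx_i,\dots,x'_i\}$ are pairwise disjoint;
\item[(iii)] the set $\Sigma\subset\GG$ of pencils for which all the $x_i+x_i'$ are neutral is finite and nonempty, and consists of $q$-generic pencils.
\end{itemize}
\end{prop}

\begin{proof}
Put $j_i=\lceil i/n\rceil$ for $i\ne g$, and define $j_g$ by (i). Since
\[ \sum_{i=1}^g\big(\lceil i/n\rceil-1\big)=\sum_{l=1}^{\alpha}(g-ln)=\alpha\big(g-(k-1)(\alpha+1)\big), \]
condition \eqref{eq:bound} says that $j_g\ge\lceil g/n\rceil$. Hence all $j_i$ lie in $\{1,\dots,p\}$, and no value is taken more than $n$ times.

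Let $I\subset\GG\times(\CC^*)^n$ be defined by $W_{j_i}(x_i)=0$ for $1\le i\le n$. It surjects onto $(\CC^*)^n$, because $n$ hyperplane sections of $\GG$ always meet. Its fibres over $\GG$ are finite, because no nonconstant rational function is invariant under $x\mapsto q^{j_i}x$. So $\dim I=n$, and the part of $I$ over the pencils that are not $q$-generic has smaller dimension. Thus, for general $x_1,\dots,x_n$, the fibre of $I$ is a finite nonempty set of $q$-generic pencils.

Pick one of these pencils. For $n<i\le g$ choose a root $x_i$ of its polynomial $W_{j_i}$, in such a way that all pairs $(j_i,x_i)$ are distinct. This is possible by (G1). Then (iii) holds, and (ii) follows from (G2).
\end{proof}

Let $\varphi:\PP^1\to\PP^1$ be a map defining a pencil in $\Sigma$. It has degree $k$, and $\varphi(x_i)=\varphi(x_i')$. By (G1) and (G2) we also have:
\begin{align}
&\text{$x_i$ is a simple root of $W_{j_i}$;}\label{eq:simple}\\
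&\text{$\varphi(q^mx_i)\ne\varphi(x_i)$ for $0<m<j_i$;}\label{eq:sep}\\
&\text{the values $\varphi(x_i)$ are distinct and are not branch points of $\varphi$.}\label{eq:values}
\end{align}
The indices $i>g$ will only be needed in \S\ref{sec:limits}.

\section{Chains of lines on a union of two quadrics}\label{sec:chains}

\subsection{Quadrics through two conics}
In $\PP^3$ with coordinates $[u:v:y:z]$, let $E\subset\{z=0\}$ and $E'\subset\{y=0\}$ be the conics parametrized by
\[ e(x)=[1:x^2:x:0],\qquad e'(x)=[1:x^2:0:x]. \]
They meet at the two points $x=0,\infty$. For $c\ne0,\pm1$, both lie on the smooth quadric defined by
\[ Q_c:=uv-(y+cz)(y+z/c), \]
which we also call $Q_c$. Any two of these forms differ by a multiple of $yz$. So two distinct quadrics of the family meet along $E\cup E'$, transversally away from $E\cap E'$. One ruling of $Q_c$ consists of the lines
\[ L_c(x):\quad y+z/c=xu,\quad v=x(y+cz)\qquad(x\in\PP^1), \]
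and for $x\in\CC^*$ the line $L_c(x)$ joins $e(x)$ to $e'(cx)$. We use $x$ as coordinate on any section of this ruling.

Choose $a$ with $a^2q^p=1$, and put $b=qa$. Since $p\ge3$, none of the numbers $a^2=q^{-p}$, $b^2=q^{2-p}$, $ab=q^{1-p}$, $b/a=q$ equals $1$. Hence $Q_a$ and $Q_b$ are smooth and distinct. Our limit surface is $X_0:=Q_a\cup Q_b$.

\begin{lemma}\label{lem:section}
Let $\xi_1,\dots,\xi_g,\xi'_1,\dots,\xi'_g\in\CC^*$ be distinct. The ruling of $Q_a$ has a section on which the planes $z=0$ and $y=0$ cut out $\sum e(\xi_i)$ and $\sum e'(a\xi'_i)$, respectively, if and only if $a^2\prod(\xi'_i/\xi_i)=1$. The section is then unique.
\end{lemma}

\begin{proof}
Put $A=\prod(1-x/\xi_i)$ and $B=\prod(1-x/\xi'_i)$. The function $z/y$ equals $-a$ on $L_a(0)$ and $-1/a$ on $L_a(\infty)$. On a section as in the statement it has divisor $\sum\xi_i-\sum\xi_i'$, so it equals $-aA/B$. This determines the section, and evaluation at $\infty$ gives the condition. Conversely, the condition means that $\deg(B-a^2A)<g$, and then
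\[ x\longmapsto\big[(B-A)/x\;:\;x(B-a^2A)\;:\;B\;:\;-aA\big] \]
is the required section.
\end{proof}

\subsection{The limit curve and its graphs}\label{ssec:graph}
We have $a^2\prod_{i\le g}(x'_i/x_i)=a^2q^p=1$. Let $\Gamma\subset Q_a$ be the section given by Lemma \ref{lem:section} for the points $x_i,x'_i$ with $i\le g$.

For $x\in\CC^*$ the line $L_b(x)$ meets $Q_a$ in two points, one on $L_a(x)$ and the other on $L_a(qx)$. Thus, for $i\le g$, the curve
\[ Z_i:=L_b(x_i)\cup L_a(qx_i)\cup L_b(qx_i)\cup\dots\cup L_a(q^{j_i-1}x_i)\cup L_b(q^{j_i-1}x_i) \]
is a \emph{chain} of $2j_i-1$ lines. Its ends $e(x_i)$ and $e'(ax'_i)$ are the points $x_i$ and $x'_i$ of $\Gamma$. The chains are pairwise disjoint by Proposition \ref{prop:data}(ii). Apart from its ends, $Z_i$ meets $\Gamma$ at the points $q^mx_i$ with $0<m<j_i$. These intersections are transversal and lie in the smooth locus of $X_0$. We call them the \emph{crossings}. There are $\sum_{i\le g}(j_i-1)=\delta$ of them.

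For a map $\varphi:\Gamma\to\PP^1$ defining a pencil in $\Sigma$, set
\[ Y_\varphi:=\operatorname{graph}(\varphi)\ \cup\ \bigcup_{i=1}^g Z_i\times\{\varphi(x_i)\}\ \subset\ X_0\times\PP^1 . \]
We still write $\Gamma$ and $Z_i$ for the corresponding parts of $Y_\varphi$. The chains remain attached at both ends, while the crossings are pulled apart by \eqref{eq:sep}. So $Y_\varphi$ is a connected nodal curve of arithmetic genus $g$ and of degree $k$ over $\PP^1$. Its nodes are exactly its points over $E\cup E'$.

\subsection{A two-parameter family of quartics}
Fix a line $\ell=L_a(x_0)$, with $x_0\in\CC^*$ outside the strings of Proposition \ref{prop:data}. It misses the chains and meets $\Gamma$ transversally at one point, off $E\cup E'$. Its only role is to make the class of our curve primitive. Let $F$ be the product of a general linear form vanishing on $\ell$ and a general cubic form. The zeros of $F$ on $E$ and $E'$ are simple, and lie off $E\cap E'$ and off the chains. For $(c,t)$ near $(b,0)$, consider the quartic
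\[ X_{c,t}:\quad Q_aQ_c=tF. \]
It contains $\ell$, and $X_{b,0}=X_0$.

\begin{lemma}\label{lem:smooth}
If $(c,t)$ is close to $(b,0)$ and $t\ne0$, then $X_{c,t}$ is smooth, hence a $K3$ surface.
\end{lemma}

\begin{proof}
By compactness it suffices to work near a singular point $P\in E\cup E'$ of $X_0$, in an affine chart. If $F(P)=0$, then $Q_a,Q_c,F$ are local coordinates and the claim is clear.

If $F(P)\ne0$, we use a vector field $\theta$ that vanishes at $P$, depends holomorphically on $c$, and satisfies $\theta(Q_aQ_c)=Q_aQ_c$. For $P\notin E\cap E'$, complete $Q_a,Q_c$ to a system of coordinates and take $\theta=Q_a\,\partial/\partial Q_a$. For $P\in E\cap E'$, the functions $Q_a,y,z$ are coordinates, $Q_aQ_c$ is homogeneous of degree $4$ for the weights $2,1,1$, and we take a quarter of the Euler field. On $X_{c,t}$ we get $\theta(Q_aQ_c-tF)=t(F-\theta F)$, which has no zero near $P$.
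\end{proof}

\section{Smoothing the graphs}\label{sec:smooth}

We need the following standard estimate \cite[Prop.~I.2.14 and Thm.~I.2.15]{Ko}. Let $Y$ be a local complete intersection subscheme, with normal bundle $N$, of a fibre of a flat projective family over a smooth base of dimension $m$. Then the relative Hilbert scheme has dimension at least $h^0(N)-h^1(N)+m$ at $[Y]$. The fibre need not be smooth.

Let $\cH$ be the relative Hilbert scheme of the family $X_{c,t}\times\PP^1$ over the $(c,t)$-plane.

\begin{prop}\label{prop:smooth}
Let $\varphi$ define a pencil in $\Sigma$. Then $[Y_\varphi]$ is a limit of points of $\cH$ with $t\ne0$. If $[Y]$ is such a point, close enough to $[Y_\varphi]$, and $S=X_{c,t}$ is the corresponding surface, then:
\begin{itemize}
\item[(i)] $Y$ is smooth and connected of genus $g$, and $Y\to S$ is the normalization of a $\delta$-nodal curve of arithmetic genus $p$ and primitive class;
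\item[(ii)] $\Hilb(S\times\PP^1)$ has dimension at most $2k+1$ at $[Y]$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Local equations.} At a node of $Y_\varphi$, complete $U=Q_a$ and $U'=Q_c/F$ to local coordinates $U,U',w,s$ on $\PP^3\times\PP^1$. Then $X_{c,t}\times\PP^1$ is given by $UU'=t$. One branch of $Y_\varphi$ lies in $U=0$ and has $U'$ as coordinate, and vice versa for the other. So $Y_\varphi$ is cut out in $X_0\times\PP^1$ by two equations $w=w(U,U')$ and $s=s(U,U')$. In particular it is a local complete intersection. By flatness, a nearby curve $Y$ in $\cH$ is cut out by perturbations of these equations, which can again be solved for $w$ and $s$. Thus $Y$ is locally isomorphic to the plane curve $UU'=t$: all nodes persist if $t=0$, and all are smoothed if $t\ne0$.

\emph{Lower bound.} Since $\omega_{X_0}$ is trivial, adjunction shows that the normal bundle $N$ of $Y_\varphi$ in $X_0\times\PP^1$ has degree $2g-2+2k$. It has rank two, so $\chi(N)=2k$, and
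\[ \dim_{[Y_\varphi]}\cH\ge 2k+2 . \]

\emph{Upper bound for $t=0$.} Let $Y\subset X_{c,0}\times\PP^1$ be close to $Y_\varphi$, and put $\tilde q=c/a$. As the nodes persist, each component of $Y$ is a small deformation of a component of $Y_\varphi$, lying in $Q_a\times\PP^1$ or $Q_c\times\PP^1$ accordingly, and the incidences are unchanged. So $Y$ contains $g$ chains of lines, constant over $\PP^1$, which run from $e(\xi_i)$ to $e'(a\tilde q^{\,j_i}\xi_i)$ for some $\xi_i$ near $x_i$. The remaining component is the graph of a map $\tilde\varphi$ of degree $k$ on a section of the ruling of $Q_a$, which meets $E\cup E'$ transversally and only at the ends of the chains.

Lemma \ref{lem:section} gives $a^2\tilde q^{\,p}=1$. As $\tilde q$ is close to $q$, this forces $\tilde q=q$, that is, $c=b$. Now $\tilde\varphi(\xi_i)=\tilde\varphi(q^{j_i}\xi_i)$, so $\tilde\varphi$ determines $\xi_i$ by \eqref{eq:simple}. The $\xi_i$ determine the chains and, by Lemma \ref{lem:section}, the section. Hence $Y$ is determined by the rational function $\tilde\varphi$, and
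\[ \dim_{[Y_\varphi]}\big(\cH\cap\{t=0\}\big)\le 2k+1 . \]

Comparing the two bounds proves the first assertion. The second bound gives (ii), by semicontinuity of the dimension of the fibres of $\cH$ over the $(c,t)$-plane.

For (i), we have seen that $Y$ is smooth, and it is connected of genus $g$ by flatness. The map $Y_\varphi\to\PP^3$ is unramified. It is injective except over the $\delta$ crossings, where two branches meet transversally at a smooth point of $X_0$. These properties persist under small deformations, so the image $C\subset S$ of $Y$ has exactly $\delta$ nodes and no other singularity. Its arithmetic genus is $g+\delta=p$. In the same way $C\cdot\ell=1$, so the class of $C$ is primitive.
\end{proof}

\section{Limits of pencils}\label{sec:limits}

By Proposition \ref{prop:smooth} there is a map from a smooth pointed algebraic curve $(T,0)$ to $\cH$, sending $0$ to some $[Y_\varphi]$, with $t\ne0$ away from $0$. Let $\cY\to T$ be the induced family of curves $Y_\tau$, and for $\tau\neq0$ let $C_\tau\subset S_\tau$ be the nodal image of $Y_\tau$. We show that $C_\tau$ is good. This requires control of every pencil on $Y_\tau$, not only of the one we have constructed.

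We freely shrink $T$ around $0$ and make finite base changes, and we also write $\tau$ for a local parameter at $0$. The surface $\cY$ is always normal, since $Y_0$ is nodal and the other fibres are smooth. For $g<i\le g+r$, the points $x_i,x'_i\in\Gamma$ are smooth points of $Y_0$. Choose sections of $\cY\to T$ through them, and let $D_i(\tau)$ be the divisor of degree two which these two sections cut on $Y_\tau$.

\begin{lemma}\label{lem:limit}
Let $\fg_\tau$, $\tau\ne0$, be an algebraic family of pencils on the curves $Y_\tau$, for which the $r$ divisors $D_i(\tau)$ are neutral. Then, near $\tau=0$, the $\fg_\tau$ are defined by a morphism $\psi:\cY\to\PP^1$ whose restriction to $\Gamma$ defines a pencil in $\Sigma$. Moreover $\fg_\tau$ is good for small $\tau\neq0$.
\end{lemma}

\begin{proof}
The members of $\fg_\tau$ are the sums of a base divisor $\Phi_\tau$ and the fibres of $\psi|_{Y_\tau}$, for some rational function $\psi$ on $\cY$. After multiplying by a power of $\tau$, we may assume that $\psi$ has no pole along $\Gamma$. If $\psi|_\Gamma$ is a constant $\lambda$, replace $\psi$ by $(\psi-\lambda)/\tau$. This lowers the order of vanishing along $\Gamma$ of the relative differential $d\psi$. So after finitely many steps $\psi_0:=\psi|_\Gamma$ is nonconstant.

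Fix a general $\lambda\in\CC$. As $\tau\to0$, the member $\Phi_\tau+(\psi|_{Y_\tau})^*(\lambda)$ tends to a cycle $\psi_0^*(\lambda)+R$ of degree $k$ on $Y_0$, with $R$ effective. The support of $R$ contains the limit of $\Phi_\tau$, every point of indeterminacy of $\psi$ on $Y_0$, and a point of every line of a chain on which $\psi$ is nonconstant. Move the points of $R$ lying on $Z_i$ to $x_i$, for each $i\le g$, to get a divisor $R'$ on $\Gamma$. Adding $R'$ to the fibres of $\psi_0$ gives a pencil $\fg_0\in\GG$.

Every $x_i+x'_i$ is neutral for $\fg_0$. This is clear if $x_i$ or $x'_i$ lies in $R'$, so assume that neither does. If $i\le g$, then $R$ misses $Z_i$, so $\psi$ is a morphism along $Z_i$ and is constant on it. If $i>g$, then $\psi$ is a morphism at $x_i$ and $x_i'$, and $D_i(\tau)$ misses $\Phi_\tau$, so it lies in a fibre of $\psi$. In both cases $\psi_0(x_i)=\psi_0(x'_i)$.

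Thus $\fg_0\in\Sigma$. In particular $\fg_0$ has no base points, so $R=0$. This means that $\Phi_\tau=0$, and that $\psi$ is a morphism near $Y_0$, constant on each chain.

It remains to check the other conditions of Definition \ref{def:good}. The projection to $\PP^3$ and the map $\psi$ together embed $Y_0$ in $X_0\times\PP^1$, with image $Y_{\psi_0}$. Hence they embed $Y_\tau$ in $S_\tau\times\PP^1$ for small $\tau$, and so no node of $C_\tau$ is neutral. Pairs in $\cG(S_\tau)$ near $(C_\tau,\fg_\tau)$, each with a choice of projective coordinate on the pencil, have distinct graphs. Proposition \ref{prop:smooth}(ii), applied to $\psi_0$, therefore bounds the local dimension of $\cG(S_\tau)$ by $2k+1-3=n$.

Finally, $\psi_0$ is simply ramified and satisfies \eqref{eq:values}, so every fibre of $\psi|_{Y_0}$ has at least $k-1$ connected components. The finite part of the Stein factorization of $\cY\to\PP^1\times T$ is an open map. Hence, for small $\tau\neq 0$, every fibre of $\psi|_{Y_\tau}$ has at least $k-1$ points.
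\end{proof}

\begin{prop}\label{prop:good}
For general $\tau\in T$ the curve $C_\tau$ is good.
\end{prop}

\begin{proof}
Let $\Sigma_\tau\subseteq G^1_k(Y_\tau)$ be the closed set of pencils for which the $r$ divisors $D_i(\tau)$ are neutral. As $\Sigma$ is finite, the sum of two general points of $\Gamma$ is neutral for no pencil in $\Sigma$. Extend it, by two more sections, to a divisor $D(\tau)$ on $Y_\tau$.

For general $\tau$, every pencil in $\Sigma_\tau$ is good and does not have $D(\tau)$ as a neutral divisor. Indeed, the exceptions form a closed subset of the relative $G^1_k$ over $T\setminus\{0\}$. If this subset dominated $T$, it would have a section after a finite base change, contradicting Lemma \ref{lem:limit}.

By Lemma \ref{lem:cut}, applied to $D(\tau)$, the set $\Sigma_\tau$ is finite. The variety $G^1_k(Y_\tau)$ is nonempty, since $Y_\tau\to\PP^1$ has degree $k$. Take any component of it, of dimension $d\ge r$. Applying Lemma \ref{lem:cut} to the $r$ divisors $D_i(\tau)$ in turn, we see that it meets $\Sigma_\tau$ in a nonempty set of dimension at least $d-r$. Hence $d=r$, and the component contains a good pencil.
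\end{proof}

\section{End of the proof of the main theorem}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The pairs $(S,H)\in\cK_p$ with $V^k_{|H|,\delta}(S)\neq\emptyset$ form a constructible set. If \eqref{eq:bound} fails, this set misses the very general point by Proposition \ref{prop:nec}, and hence misses a dense open subset.

Assume that \eqref{eq:bound} holds, and let $(S,H)$ be general. We claim that $V^k_{|H|,\delta}(S)$ has a component of dimension $\min\{n,g\}$ whose general member $C$ is good. For $g\ge1$ this follows from Propositions \ref{prop:smooth}(i), \ref{prop:good} and \ref{prop:spread}. For $g=0$ we use that $|H|$ contains an irreducible nodal rational curve when $p\geq3$ and $(S,H)$ is general \cite[Thm.~1.2]{Ch}. Such a curve is an isolated point of the Severi variety, as $S$ is not uniruled. It is good, because $G^1_k(\PP^1)=\GG$ is irreducible of dimension $n=r$ and its general element is good.

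The claim gives nonemptiness in (i), the assertions of (ii) on the component and on $G^1_k(\tC)$, and (iii). Finally, $W^1_k(\tC)$ is the image of $G^1_k(\tC)$, so it is nonempty of dimension at most $r$. If $k\le g+1$, its components have dimension at least $\rho$ \cite[IV, (3.3)]{ACGH}, and so $\dim W^1_k(\tC)=r$.
\end{proof}

\end{document}
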